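\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n\setminus\{0\}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\title{Robust Zero Sets by Stopping a Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\colon X\to\R^n$ be a continuous map on a compact Hausdorff space. Franek and Kr\v c\'al proved that the zero sets of the maps closer to $f$ than $r$ are determined by the set $A=\{|f|\ge r\}$ and the homotopy class of $f/|f|$ on $A$. For polyhedra of dimension at most $2n-3$, the coarser class of the induced map $X/A\to S^n$ suffices. Both statements extend to perturbations of size at most $r$ once the set $\{|f|=r\}$ is known.

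We give a short proof of the whole theorem. It treats strict and non-strict perturbations together, and it uses no algebraic topology. The ingredients are a Urysohn function that stops a homotopy at a variable time, a partition of unity, and one dimension count.
\end{abstract}

\section{Introduction}

When the data of an equation $f(x)=0$ are known only up to an error $r$, the solution set can be any member of a whole family of sets. For a map $f\colon X\to\R^n$ on a compact Hausdorff space and a number $r>0$, the two natural versions of this family are
\[
Z_{<r}(f):=\{g^{-1}(0):\ \|g-f\|<r\},\qquad
Z_{\le r}(f):=\{g^{-1}(0):\ \|g-f\|\le r\}.
\]
Here $g$ ranges over maps $X\to\R^n$, all maps are continuous, and $\|g\|=\max_{x}|g(x)|$ for an arbitrary fixed norm $|\cdot|$ on $\R^n$.

The main theorem of Franek and Kr\v c\'al \cite[Theorem A]{FK} says that these families depend on $f$ only through homotopy data. It is the basis of their theory of cohomotopy persistence modules. We prove it by fixing one set $Z\subseteq X$ and asking:

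\medskip
``What has to happen on the \emph{complement} of $Z$ for $Z$ to be the zero set of a perturbation of $f$?''
\medskip

\noindent
The answer is that an extension problem must be solvable there. This problem is visibly homotopy invariant, and it is the same for both families. Moreover, the complement is an open set, so the possibly wild shape of $Z$ never has to be examined.

\section{Statement of the results}

\heading{The homotopy data.}
Put
\[
A:=\{x:|f(x)|\ge r\},\qquad B:=\{x:|f(x)|=r\},
\]
and let $\bar f:=f/|f|\colon A\to S^{n-1}$, where $S^{n-1}$ is the unit sphere of the norm. We write $S^n=\R^n\cup\{\infty\}$, with $|\infty|=\infty$, and define $c\colon\R^n\to S^n$ by
\[
c(v):=\frac{v}{1-|v|/r}\quad\text{if }|v|<r,\qquad c(v):=\infty\quad\text{if }|v|\ge r.
\]
This identifies $\R^n/\{|v|\ge r\}$ with $S^n$. The map $c\circ f$ induces $f_{/A}\colon X/A\to S^n$. The homotopy class of $f_{/A}$ is the based one, that is, the class of the map of pairs $c\circ f\colon(X,A)\to(S^n,\infty)$.\footnote{For a triangulable pair $(X,A)$ and $n\ge2$, free and based classes agree because $S^n$ is simply connected \cite[Proposition 4A.2]{Hatcher}. If $A=\emptyset$, then $X/A$ is $X$ with a disjoint base point.}

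\begin{theoremA}[Franek and Kr\v c\'al]
Let $X$ be a compact Hausdorff space and let $r>0$.
\begin{enumerate}
\item[(1)] The set $A$ and the homotopy class of $\bar f$ determine $Z_{<r}(f)$.
\item[(2)] If $X$ is triangulable and $\dim X\le 2n-3$, then $A$ and the homotopy class of $f_{/A}$ determine $Z_{<r}(f)$.
\end{enumerate}
In both cases, the same data together with $B$ determine $Z_{\le r}(f)$.
\end{theoremA}

In \cite{FK}, part (2) assumes that the pair $(X,A)$ is triangulable. We need no such assumption on $A$ or on $B$.

\heading{How the data determine the families.}
Call $Z\subseteq X$ a \emph{candidate} if it is the zero set of some map $X\to[0,\infty)$ and $Z\cap A\subseteq B$. The last condition says that $|f|\le r$ on $Z$. For a candidate $Z$ we always write
\[
Y:=X\setminus Z,\qquad C:=A\setminus Z,
\]
and we consider two conditions:
\begin{enumerate}
\item[(E)] $f|_C$ extends to a map $Y\to\Rn$;
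\item[(N)] $c\circ f\colon(Y,C)\to(S^n,\infty)$ is homotopic, as a map of pairs, to the constant map $\infty$.
\end{enumerate}
Lemma~\ref{l:criterion} shows that $Z_{\le r}(f)$ consists of the candidates satisfying (E), and $Z_{<r}(f)$ of those among them that miss $A$. Lemma~\ref{l:null} shows that (E) and (N) are equivalent under the hypothesis of part (2). Theorem A is then immediate.

\heading{The dimension bound.}
An example with $n=6$ in \cite{FK} shows that the bound $2n-3$ cannot be raised in general. Our method settles this question for each $n$. The following complement is not used in the proof of Theorem A.

\begin{proposition}\label{p:sharp}
If $n\in\{1,2,4,8\}$, then the conclusions of Theorem A\,(2) hold for every compact Hausdorff space $X$. For every other $n$, they fail when $X$ is a ball of dimension $2n-2$.
\end{proposition}

\heading{Related work.}
Robustness of zero sets was studied homologically through the well groups of \cite{EMP}. The link with extension problems appears in \cite[Lemma 3.3]{FKsat}, which is the case $Z=\emptyset$ of our Lemma~\ref{l:criterion}. It was developed into an algorithm in \cite{FKW}.

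The earlier proofs of Theorem A known to us are the one in \cite{FK} and, for the non-strict case of part (1), its precursor in the appendix of the arXiv version of \cite{FKwell}. In \cite{FK}, the strict case of part (1) comes from a lemma on extensions of $f|_A$. The non-strict case requires an infinite sequence of partial homotopies and rescalings, followed by a limit. Part (2) uses the group structure and the exact sequence of cohomotopy, with sums formed on exhaustions by cell complexes. The dimension $2n-3$ needs a further excision argument, and in the non-strict case another infinite construction.

Our Lemma~\ref{l:criterion} recasts Lemmas 4.1 and A.1 of \cite{FK} on the complement of $Z$, where one partition of unity proves both. The rest of the machinery above is replaced by a dimension count. We use no result of \cite{FK}, and we do not revisit its theorems on computability and framed cobordism.

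\heading{\it Origin of the tools.}
The devices we use are classical. Reparametrizing a homotopy by a Urysohn function is Dowker's way of proving Borsuk's homotopy extension theorem; see \cite[Chapter VI]{HW}. Choosing two points whose preimages have disjoint projections, and separating these by a function, is the key step in the elementary proof of homotopy excision, usually credited to Boardman; see \cite[Theorem 4.23]{Hatcher}. Patching convex conditions by a partition of unity is standard in selection theory \cite{Michael}. Lemma~\ref{l:null} is a form of the exactness of the cohomotopy sequence \cite{Spanier49}, for a pair that need not be compact. We prove it directly.

\section{Illustrating examples}

\heading{Scalar functions.}
For $n=1$, condition (E) asks for a splitting of $Y$ into two disjoint open sets, one containing $\{f\ge r\}\setminus Z$ and the other $\{f\le -r\}\setminus Z$. So the zero sets of perturbations are the candidates that separate the large positive values from the large negative ones.

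\heading{The role of $B$.}
The constant functions $r$ and $2r$ on $X=[0,1]$ have the same $A=X$ and the same $\bar f$. For the first, every closed set is a candidate and lies in $Z_{\le r}$. For the second, $B=\emptyset$ and the only candidate is $\emptyset$.

\heading{The two homotopy classes.}
On $X=S^{n-1}$ with $n\ge2$, compare $x\mapsto rx$ with a constant map of norm $r$. For both, $X/A$ is a point, so the data in part (2) agree. The data in part (1) differ. Thus part (2) is not a formal consequence of part (1).

\section{Proof of Theorem A, part (1)}

We write $I=[0,1]$ and $H_t=H(\cdot,t)$. The \emph{track} of a point $y$ under a homotopy $H$ is the set $H(\{y\}\times I)$.

If $Z$ is a candidate, say $Z=z^{-1}(0)$ with $z\ge0$, then $Y=\bigcup_k\{z\ge 1/k\}$. Hence $Y$ and $Y\times I$ are regular and $\sigma$-compact, and therefore paracompact and normal. So Urysohn's lemma, Tietze's theorem and partitions of unity are available on them. The set $C=A\cap Y$ is closed in $Y$. In the next two statements, $(Y,C)$ is such a pair.

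\begin{lemma}[Stopping a homotopy]\label{l:stop}
Let $H\colon Y\times I\to S^n$ be a homotopy such that
\begin{enumerate}
\item[(i)] $H_0$ omits $\infty$, and $H$ has no zero on $(C\times I)\cup(Y\times\{1\})$;
\item[(ii)] no track contains both $0$ and $\infty$.
\end{enumerate}
Then $H_0|_C$ extends to a map $Y\to\Rn$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the sets of points whose tracks contain $0$ and $\infty$, respectively. They are closed because $I$ is compact, and $P$ is disjoint from $Q\cup C$. Choose $\chi\colon Y\to I$ equal to $1$ on $P$ and to $0$ on $Q\cup C$, and put
\[
e(y):=H(y,\chi(y)).
\]
Then $e=H_0$ on $C$. The value $0$ could occur only on $P$, where $e=H_1$ omits it. The value $\infty$ could occur only on $Q$, where $e=H_0$ omits it.
\end{proof}

\begin{corollary}[Borsuk]\label{c:borsuk}
Let $\varphi_0,\varphi_1\colon C\to\Rn$ be homotopic. If $\varphi_1$ extends to a map $Y\to\Rn$, then so does $\varphi_0$.
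\end{corollary}

\begin{proof}
The homotopy and the extension define a nowhere zero map on the closed set $(C\times I)\cup(Y\times\{1\})$. Extend it to $H\colon Y\times I\to\R^n$ by Tietze's theorem and apply Lemma~\ref{l:stop}.
\end{proof}

\begin{lemma}[From perturbations to extensions and back]\label{l:criterion}
A set $Z\subseteq X$ lies in $Z_{\le r}(f)$ if and only if it is a candidate satisfying {\rm(E)}. It lies in $Z_{<r}(f)$ if and only if, in addition, $Z\cap A=\emptyset$.
\end{lemma}

\begin{proof}
Let $Z=g^{-1}(0)$ with $\|g-f\|\le r$. On $Z$ we have $|f|=|g-f|$. So $Z$ is a candidate, and it misses $A$ if $\|g-f\|<r$. On $C$ the straight-line homotopy from $f$ to $g$ avoids $0$, because $g\ne0$ there and $|f+t(g-f)|\ge r-tr>0$ for $t<1$. As $g$ has no zero on $Y$, Corollary~\ref{c:borsuk} gives (E).

Conversely, let $Z=z^{-1}(0)$, with $z\ge 0$, be a candidate, and let $e\colon Y\to\Rn$ extend $f|_C$. Put $u:=e/|e|$ and $s:=\max(|f|-r,0)$. Call a number $t$ \emph{suitable} at $y\in Y$ if
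\[
0<t<s(y)+z(y)\qquad\text{and}\qquad |t\,u(y)-f(y)|<r.
\]
Every $t$ slightly larger than $s(y)$ is suitable at $y$. Indeed, $z(y)>0$, and:
\begin{itemize}
\item if $y\notin C$, then $s(y)=0$ and $|f(y)|<r$;
\item if $y\in C$, then $s(y)=|f(y)|-r$ and $|t\,u(y)-f(y)|=\bigl|t-|f(y)|\bigr|$.
\end{itemize}
The numbers suitable at $y$ form a convex set, and each of them remains suitable near $y$. So a partition of unity combines locally chosen constants into a continuous function $\lambda$ on $Y$ such that $\lambda(y)$ is suitable at $y$ for every $y$.

Define $g:=\lambda u$ on $Y$ and $g:=0$ on $Z$. We have $|g|\le s+z$, and $s+z$ is continuous on $X$ and vanishes on $Z$. Hence $g$ is continuous, and $g^{-1}(0)=Z$. Finally, $|g-f|<r$ on $Y$ and $|g-f|=|f|\le r$ on $Z$. If $Z\cap A=\emptyset$, the last inequality is strict as well, and $\|g-f\|<r$ by compactness.
\end{proof}

\begin{proof}[Proof of Theorem A, part (1)]
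The candidates depend only on $A$ and $B$, and the candidates that miss $A$ depend only on $A$. For each candidate, $f|_C$ is homotopic to $\bar f|_C$ in $\Rn$. By Corollary~\ref{c:borsuk}, condition (E) therefore depends only on the homotopy class of $\bar f$. Now Lemma~\ref{l:criterion} gives the claim for both families.
\end{proof}

\section{Proof of Theorem A, part (2)}

In this section $X$ is a finite simplicial complex with $\dim X\le 2n-3$, and $Z$ is a candidate. The dimension bound serves only to make hypothesis (ii) of Lemma~\ref{l:stop} generic.

We regard $S^n$ as the round sphere in $\R^{n+1}$ and use two facts from calculus \cite[Chapter 6]{Lee}. First, a continuous vector-valued function on an open subset of Euclidean space is a uniform limit of smooth ones. Second, the image of a smooth map from a manifold to a manifold of larger dimension has measure zero.

\begin{lemma}[General position]\label{l:generic}
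Every map $H\colon Y\times I\to S^n$ can be uniformly approximated by maps $K\colon Y\times I\to S^n$ with no track containing both $0$ and $\infty$.
\end{lemma}

\begin{proof}
Embed $X$ in some $\R^N$, linearly on each simplex. Then $Y\times I$ is closed in the open set $(\R^N\setminus Z)\times\R$. Extend $H$ to an $\R^{n+1}$-valued map on this open set, approximate it by a smooth map, and normalize. We obtain an arbitrarily good approximation $L\colon Y\times I\to S^n$ of $H$ that extends smoothly to a neighborhood of $Y\times I$. Consider
\[
Y\times I\times I\longrightarrow S^n\times S^n,\qquad (y,t,t')\longmapsto\bigl(L(y,t),L(y,t')\bigr).
\]
The open simplices of $X$ and the open faces of $I\times I$ divide the domain into finitely many smooth manifolds of dimension at most $\dim X+2<2n$. So the image has measure zero, and there are pairs $(p,q)$ outside it arbitrarily close to $(0,\infty)$. No track of $L$ contains both $p$ and $q$. Take $K:=h\circ L$, where $h$ is a homeomorphism of $S^n$ that is supported in two small discs and sends $p$ to $0$ and $q$ to $\infty$.
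\end{proof}

\begin{lemma}\label{l:null}
Conditions {\rm(E)} and {\rm(N)} are equivalent.
\end{lemma}

\begin{proof}
Let $e$ be an extension as in (E). Multiplying it by $\max(1,r/|e|)$ changes nothing on $C$ and achieves $|e|\ge r$. Then $c\circ((1-t)f+te)$ is a homotopy as in (N).

Now assume (N). The homotopy $f/\bigl(1-t\min(1,|f|/r)\bigr)$, read as $\infty$ where the denominator vanishes, deforms $f$ to $c\circ f$ without decreasing the norm. Following it by the homotopy in (N), we obtain $H\colon Y\times I\to S^n$ with
\begin{equation}\label{e:H}
H_0=f|_Y\qquad\text{and}\qquad |H|\ge r\ \text{ on }(C\times I)\cup(Y\times\{1\}).
\end{equation}
The sets $f(X)\subseteq\R^n$ and $\{v\in S^n:|v|\ge r\}\subseteq S^n\setminus\{0\}$ are compact. So every $K$ uniformly close enough to $H$ satisfies hypothesis (i) of Lemma~\ref{l:stop}, and also $|K_0-f|<r$ on $Y$. By Lemma~\ref{l:generic} we may choose such a $K$ that satisfies (ii) as well. Hence $K_0|_C$ extends to a map $Y\to\Rn$. On $C$ the straight-line homotopy from $f$ to $K_0$ avoids $0$, and Corollary~\ref{c:borsuk} gives (E).
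\end{proof}

\begin{proof}[Proof of Theorem A, part (2)]
A homotopy of maps $(X,A)\to(S^n,\infty)$ restricts to a homotopy of maps $(Y,C)\to(S^n,\infty)$. So for each candidate, condition (N) depends only on the homotopy class of $f_{/A}$. By Lemma~\ref{l:null} the same is true of (E). As in part (1), Lemma~\ref{l:criterion} gives the claim for both families.
\end{proof}

\section{Proof of Proposition~\ref{p:sharp}}

Unlike the proof of Theorem A, this section quotes results from homotopy theory.

\heading{The case $n\in\{1,2,4,8\}$.}
The hypothesis on $X$ was used only to pass from \eqref{e:H} to (E), so it suffices to redo that step. Identify $\R^n$ with the real numbers, complex numbers, quaternions or octonions. The Hopf map
\[
(\R^n\times\R^n)\setminus\{(0,0)\}\longrightarrow S^n,\qquad (a,b)\longmapsto ab^{-1},
\]
is a fiber bundle \cite[Section 4.2]{Hatcher}, and it takes the value $0$ exactly when $a=0$. A fiber bundle over a paracompact base has the homotopy lifting property for all spaces \cite[Section 2.7]{Spanier66}. So $H$ lifts to a homotopy $(a,b)$ that starts at $(f|_Y,1)$. Its first component $a\colon Y\times I\to\R^n$ starts at $f|_Y$ and has no zero on $(C\times I)\cup(Y\times\{1\})$. Lemma~\ref{l:stop}, applied to $a$, gives (E).

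\heading{The remaining values of $n$.}
We use the construction of the example in \cite{FK}, with a different map of spheres. Let $w\colon S^{2n-3}\to S^{n-1}$ represent the Whitehead square of the identity of $S^{n-1}$. Its suspension is null-homotopic, as for every Whitehead product, and $w$ itself is null-homotopic only if $S^{n-1}$ is an H-space \cite[Chapter X]{Whitehead}. By Adams' theorem \cite{Adams}, this happens only for $n\in\{1,2,4,8\}$.

Let $X$ be the unit ball in $\R^{2n-2}$ and let $r=1$. Fix $v\in S^{n-1}$ and define
\[
f(tx):=t\,w(x),\qquad f'(tx):=t\,v\qquad(x\in\partial X,\ t\in I).
\]
Both maps have $A=B=\partial X$. The maps $f_{/A}$ and $f'_{/A}$ are the suspensions of $w$ and of a constant map, so both are null-homotopic. However, $f'|_A$ has a nowhere zero extension to $X$ and $f|_A$ has none. By Lemma~\ref{l:criterion}, the empty set belongs to both families of $f'$ and to neither family of $f$.\qed

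\end{document}
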